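\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sem}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\oc}[1]{{]\!]#1]\!]}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

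\begin{document}
\title[Stability of optimal investment]{Necessary and sufficient conditions for the stability of optimal investment in semimartingale markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the perturbations of a semimartingale market under which optimal investment is stable: the num\'eraire portfolios have to converge under every equivalent probability measure. Subject to an integrability condition that is also necessary, optimal wealth processes then converge in the semimartingale topology, and indirect utility processes converge uniformly in time. For perturbations of drift, volatility, and jumps that do not raise the number of non-redundant assets, the criterion reduces to convergence of the solvency constraints and of the law of one random variable, and it implies convergence of the optimal strategies. We also obtain a first-order formula for general perturbations, and we answer a question of Bayraktar, Dolinsky, and Guo on optimal strategies under weak convergence.
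\end{abstract}
\maketitle

\section{Introduction}

The coefficients of a market model are estimated, and the model is often simplified before anything is computed. A solution to an optimal investment problem is therefore useful only if it changes little when the market changes little. Larsen and \v Zitkovi\'c \cite{LZ07} asked which modes of convergence of markets guarantee this. We answer the question, by necessary and sufficient conditions, for semimartingale markets and utilities on the positive half-line.

Earlier answers are mostly sufficient conditions for particular perturbations. In \cite{LZ07}, there is one continuous risky asset with a fixed martingale part. Values and optimal terminal wealths are shown to converge, with a converse for complete markets, and \cite{BK10} extends the convergence to a fixed stopping time. Our starting point is the work of Mostovyi \cite{Mos21}, who also rescales the volatility. Under exponential moment conditions, he proves continuity and differentiability of the indirect utility of a possibly suboptimal strategy at each fixed time, and he notes that the stability of optimal strategies is not covered. In these three papers, a perturbed market differs from the base one by a change of num\'eraire. This excludes, in general, perturbations of correlations and of jumps.

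Weston \cite{Wes16} lets the volatility vector of one Brownian asset vary, obtains convergence of values, and leaves the optimizers open. For continuous prices, convergence in the semimartingale topology is known for the num\'eraire portfolio \cite{Kar10} and for power utility \cite{MW13}. An example in \cite{Kar10} shows that, with jumps, solvency constraints can destroy stability. Perturbations of preferences and beliefs are treated in \cite{KZ11}, weakly convergent markets with a continuous limit in \cite{BDG20}, and expansions along parametric families in \cite{BS18,LMZ18,MS19,Mos20,MS24}.

Our main result, Theorem \ref{thmMain}, concerns an arbitrary sequence of semimartingale markets satisfying no unbounded profit with bounded risk (NUPBR). The indirect utilities of all investors with bounded utility functions and equivalent beliefs converge if and only if the num\'eraire portfolios converge under every equivalent measure. This criterion involves no control problem, since a num\'eraire portfolio is found by pointwise maximization from the characteristics of the returns \cite{KK07}. When it holds, much more follows for general stochastic utility fields. The primal and dual optimizers converge in the semimartingale topology, and the indirect utility processes of suboptimal strategies converge uniformly in time. The one integrability condition needed for this is necessary, in incomplete markets as well.

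We then express the criterion through the returns. For continuous markets, it holds exactly when the market prices of risk and the projections onto the traded risks converge (Theorem \ref{thmCont}). With jumps, suppose that the returns converge in the semimartingale topology and that the number of non-redundant assets does not increase. Then stability holds exactly when the solvency constraints converge and the terminal value of the num\'eraire portfolio, under the physical measure alone, converges in law (Theorem \ref{thmJump}). In this case the optimal holdings converge too. Thus, apart from solvency, one logarithmic investor decides stability for all investors.

The proofs rest on a dual characterization in which the primal and dual problems of every market are parametrized by the same set, that of the equivalent probability measures. An optimal pair of the base market can then be transported to any other market, even if no change of num\'eraire relates the two. That an optimal wealth process is a num\'eraire portfolio under an auxiliary measure is known from \cite{KSi06,Kar13}. We also borrow the passage from terminal values to the semimartingale topology from \cite{Kar13,CT15}, the use of matching primal and dual bounds from \cite{LMZ18,Mos21}, and the approximation of dual elements from \cite{BDG20}.

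The same tools give two further results. Theorem \ref{thmDeriv} compares the indirect utilities of any two markets and extends the derivative formula of \cite{Mos21}. Theorem \ref{thmWeak} proves convergence of optimal strategies under weak convergence of incomplete markets, which is stated as an open question in \cite{BDG20}. We do not consider random endowments, for which stability can fail even in Brownian models \cite{Wes16}.

Section \ref{secModel} introduces the model, and section \ref{secDual} develops the dual characterization. The main theorem is proved in section \ref{secStab} and translated into conditions on the returns in section \ref{secRet}. Section \ref{secWeak} deals with weak convergence.

\section{Model}\label{secModel}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ with the usual conditions, trivial $\cF_0$, and $\cF=\cF_T$. Let $\cT$ be the set of $[0,T]$-valued stopping times, and write $\E_\tau=\E[\,\cdot\,|\cF_\tau]$. Let $\cQ$ be the set of probability measures equivalent to $\PP$, and let $Z^\Q$ be the density process of $\Q\in\cQ$. Stochastic integrals and brackets start from $0$. A c\`adl\`ag process $X$ is called \emph{positive} if $\inf_tX_t>0$ a.s. Unless stated otherwise, random variables converge in probability.

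For $n\ge0$, market $n$ consists of a riskless asset with price $1$ and of $d_n$ risky assets, whose return is an $\R^{d_n}$-valued semimartingale $R^n$ with $R^n_0=0$. Market $0$ is the \emph{base market}. We set
\begin{align*}
\cX^n&:=\{X\ge0:\ X=1+H\cdot R^n\text{ for some $R^n$-integrable }H\},\\
\cC^n&:=\{f\in\LL^0_+:\ f\le X_T\text{ for some }X\in\cX^n\},\\
\cD^n&:=\{g\in\LL^0_+:\ \E[fg]\le1\text{ for every }f\in\cC^n\}.
\end{align*}
Replacing $X\in\cX^n$ by $(1-\eps)X+\eps$, we can always take approximating wealth processes to be positive.

\subsection{Utility fields and indirect utility}
An \emph{Inada field} is a map $U:\Omega\times[0,\infty)\to\R\cup\{-\infty\}$ with the following properties. For every $\omega$, the function $U=U(\omega,\cdot)$ is strictly increasing, strictly concave, and continuously differentiable on $(0,\infty)$, with $U'(0+)=\infty$, $U'(\infty)=0$, and $U(0)=U(0+)$. For every $x>0$, we have $U(x)\in\LL^1$. The conjugate field is $V(y):=\sup_{x>0}(U(x)-xy)$.

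The investor in market $n$ has an Inada field $U^n$. For $\tau\in\cT$, let $\cC^n_{\tau T}\subseteq\cC^n$ be defined as $\cC^n$, with $1_{\oc{\tau,T}}\cdot R^n$ in place of $R^n$. The \emph{indirect utility} of an $\cF_\tau$-measurable wealth $\xi>0$ is
\[
u^n(\xi,\tau):=\esssup_{\rho\in\cC^n_{\tau T}}\E_\tau[U^n(\xi\rho)],
\]
where the conditional expectation is computed on each of the sets $\{1/k\le\xi\le k\}$. We write $u^n(x):=u^n(x,0)$ and $v^n(y):=\inf_{g\in\cD^n}\E[V^n(yg)]$.

\subsection{Technical assumptions}
The following conditions are in force in sections \ref{secDual}--\ref{secRet}.

\begin{Assumption}[NUPBR]\label{asNUPBR}
For every $n\ge0$, the set $\cC^n$ is bounded in probability.
\end{Assumption}

\begin{Assumption}\label{asU}
We have $v^n(y)<\infty$ for all $n\ge0$ and $y>0$, and $U^n(x)\to U^0(x)$ in $\LL^1$ for every $x>0$.
\end{Assumption}

No relation between the markets is assumed. Since $U^n$ is random and depends on $n$, beliefs and preferences may be perturbed along with the market.

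\subsection{Results from the literature used below}
When only one market is involved, we drop the index $n$.

\begin{Theorem}\label{thmKnown}
Consider a market satisfying NUPBR.
\begin{enumerate}
\item[(a)] \cite{KK07,Kar13} For every $\Q\in\cQ$, there is a unique positive $N^\Q\in\cX$, the \emph{$\Q$-num\'eraire portfolio}, such that $X/N^\Q$ is a $\Q$-supermartingale for every $X\in\cX$.
\item[(b)] \cite{TS14} There is a positive process $Y$ with $Y_0=1$ such that $XY$ is a local martingale for every $X\in\cX$.
\item[(c)] \cite{KS99,Mos15,CCFM17} The set $\cC$ is closed in probability. Let $U$ be an Inada field with $v<\infty$. Then $u$ is finite, concave, and continuously differentiable, $u'(\infty)=0$, and $v(y)=\sup_{x>0}(u(x)-xy)$. For every $x>0$, there is a unique optimal terminal wealth $\widehat X_T\in x\cC$, and with $y:=u'(x)>0$,
\[
U'(\widehat X_T)\in y\cD,\qquad \E[\widehat X_TU'(\widehat X_T)]=xy.
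\]
\end{enumerate}
\end{Theorem}

We denote the $\Q$-num\'eraire portfolio of market $n$ by $N^{n,\Q}$ and put
\[
Y^{n,\Q}:=Z^\Q/N^{n,\Q}.
\]
For every $X\in\cX^n$, the product $XY^{n,\Q}$ is a $\PP$-supermartingale. In particular, $Y^{n,\Q}_T\in\cD^n$.

We write $X^n\to X$ in $\Sem$ for convergence in the semimartingale topology. It means that $X^n_0\to X_0$ and $\sup_t|H^n\cdot(X^n-X)_t|\to0$ for all predictable $H^n$ with $|H^n|\le1$. We use the following standard facts \cite{Eme79,Mem80,Kar13}. The topology is metrizable and is the same under every $\Q\in\cQ$. Convergence in $\Sem$ implies uniform convergence in probability and $[X^n-X]_T\to0$. Products and the stochastic exponential $\cE$ are continuous. On positive semimartingales, so are $X\mapsto1/X$ and $X\mapsto\cL(X):=(1/X_-)\cdot X$. Finally, the dominated convergence theorem for stochastic integrals holds in $\Sem$.

\section{Dual characterization}\label{secDual}

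\subsection{Two convergence lemmas}

\begin{Lemma}\label{lemAB}
Let $a_n,b_n\ge0$ be random variables with $\E[a_n]\le1$, $\E[b_n]\le1$, and $a_nb_n\to1$. Then $a_n\to1$ and $b_n\to1$. In particular, if $a>0$, $\E[a]\le1$, and $\E[1/a]\le1$, then $a=1$.
\end{Lemma}

\begin{proof}
We have $\E[(\sqrt{a_n}-\sqrt{b_n})^2]\le2-2\E[\sqrt{a_nb_n}]$. By Fatou's lemma, the left-hand side tends to $0$. Together with $a_nb_n\to1$, this gives the claim.
\end{proof}

The next lemma is a quantitative form of an argument in \cite{Kar13}. For a semimartingale $X$, put $\|X\|_H:=\sup_t|X_t|+\sup_t|H\cdot X_t|+[X]_T^{1/2}$.

\begin{Lemma}\label{lemS}
There is a universal constant $C$ such that, on every filtered probability space, for all nonnegative supermartingales $S,S'$, predictable $H$ with $|H|\le1$, and $a>0$,
\begin{equation}\label{eqS}
\PP\big[\|S-S'\|_H>a\big]\le\frac Ca\,\E\big[S_0+S_0'-2(S_T\wedge S_T')\big].
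\end{equation}
In particular, let $M$ be a nonnegative martingale, and let $S^n$ be nonnegative supermartingales with $S^n_0=M_0$ and $(M_T-S^n_T)^+\to0$. Then $S^n\to M$ in $\Sem$.
\end{Lemma}

\begin{proof}
First let $S'=0$. The first two terms of $\|S\|_H$ are controlled by the maximal inequality and by Burkholder's inequality $a\PP[\sup_t|H\cdot S_t|>a]\le C\E[S_0]$, see \cite{CT15}. So is the third one, because on $\{\sup_tS_t\le a\}$ integration by parts gives $[S]_T\le a^2+2|(S_-\wedge a)\cdot S_T|$. In general, let $L_t:=\E_t[S_T\wedge S_T']$, and apply this case to the nonnegative supermartingales $S-L$ and $S'-L$. For the last assertion, note that $\E[S^n_T\wedge M_T]\to\E[M_0]$ by dominated convergence.
\end{proof}

\subsection{A common parametrization of the primal and dual problems}
For a predictable set $D$ and a positive semimartingale $X$ with $X_0=1$, let
\[
X^D:=\cE(1_D\cdot\cL(X)).
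\]
For example, $X^{\oc{\tau,T}}_T=X_T/X_\tau$. By Yor's formula, $(XY)^D=X^DY^D$ and $X=X^DX^{D^c}$. If $X$ is a supermartingale, then $X^D$ is a positive local supermartingale, hence a supermartingale.

The market $1_D\cdot R$ satisfies NUPBR, and its $\Q$-num\'eraire portfolio is $(N^\Q)^D$. Indeed, a positive wealth process $X$ of this market satisfies $X=X^D$, so that $X/(N^\Q)^D=(X/N^\Q)^D$ is a $\Q$-supermartingale.

\begin{Lemma}\label{lemFOC}
Let $D$ be a predictable set, and let $\xi$ be a random variable with values in $[1/k,k]$ for some $k$. Then there are $\Q\in\cQ$ and a constant $c>0$ such that
\begin{equation}\label{eqFOC}
\xi\,U'\big(\xi\,(N^\Q)^D_T\big)=c\,Z^\Q_T/(N^\Q)^D_T.
\end{equation}
\end{Lemma}

\begin{proof}
The Inada field $z\mapsto U(\xi z)$ has conjugate $V(y/\xi)\le V(y/k)$, and the dual domain of the market $1_D\cdot R$ contains $\cD$. Hence Theorem \ref{thmKnown}(c) applies to this field and this market, with initial wealth $1$. Let $f$ be the optimizer, let $c$ be the derivative of the value function, and define $\Q\in\cQ$ by $Z^\Q_T:=f\xi U'(\xi f)/c$. As $\xi U'(\xi f)/c$ lies in the dual domain, $\E^\Q[(N^\Q)^D_T/f]\le1$. The num\'eraire property gives $\E^\Q[f/(N^\Q)^D_T]\le1$. By Lemma \ref{lemAB}, $f=(N^\Q)^D_T$.
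\end{proof}

The following lemma is a version of the conditional duality of \cite{Mos21}, with both optimizers indexed by one measure.

\begin{Lemma}\label{lemDual}
For $\tau\in\cT$, $\Q\in\cQ$, and $\cF_\tau$-measurable $\xi,\eta>0$, we have
\begin{equation}\label{eqDual}
\E_\tau\big[U(\xi N^\Q_T/N^\Q_\tau)\big]\le u(\xi,\tau)\le\E_\tau\big[V(\eta Y^\Q_T/Y^\Q_\tau)\big]+\xi\eta.
\end{equation}
If $\xi$ takes values in some $[1/k,k]$, then there are $\Q$ and $\eta$ such that
\begin{equation}\label{eqOpt}
U'(\xi N^\Q_T/N^\Q_\tau)=\eta Y^\Q_T/Y^\Q_\tau,
\end{equation}
and for them both inequalities in \eqref{eqDual} are equalities.
\end{Lemma}

\begin{proof}
The first inequality holds because $N^\Q_T/N^\Q_\tau\in\cC_{\tau T}$. The second follows from $U(z)\le V(y)+zy$, since $\E_\tau[\rho Y^\Q_T/Y^\Q_\tau]\le1$ for $\rho\in\cC_{\tau T}$. Lemma \ref{lemFOC} with $D=\oc{\tau,T}$ gives \eqref{eqOpt} with $\eta:=cZ^\Q_\tau/\xi$. Then
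\[
U(\xi N^\Q_T/N^\Q_\tau)=V(\eta Y^\Q_T/Y^\Q_\tau)+\xi\eta Z^\Q_T/Z^\Q_\tau,
\]
and it remains to condition on $\cF_\tau$.
\end{proof}

Since the essential supremum is attained, $\E[u(x,\tau)]$ is the value at time $0$ of the market $1_{\oc{\tau,T}}\cdot R$.

For $\tau=0$ and $\xi=x$, denote the measure in \eqref{eqOpt} by $\widehat\Q$; then $\eta=u'(x)$. The \emph{optimal wealth process} and the \emph{dual optimizer} are
\[
\widehat X:=xN^{\widehat\Q},\qquad\widehat Y:=u'(x)Y^{\widehat\Q}.
\]
No other element of $x\cX$ is optimal, since its ratio to $\widehat X$ would be a $\widehat\Q$-supermartingale equal to $1$ at times $0$ and $T$.

\subsection{Convergence of the primal and dual domains}
We consider two conditions, which together are an analogue of Mosco convergence.
\begin{enumerate}
\item[(P)] Every $f\in\cC^0$ is the limit of a sequence $f^n\in\cC^n$.
\item[(D)] Every $g\in\cD^0$ is the limit of a sequence $g^n\in\cD^n$.
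\end{enumerate}
The utility that can be collected above a wealth level $b$ is measured by
\[
\kappa_n(x,b):=\sup_{f\in\cC^n}\E\big[(U^n(xf)-U^n(b))^+\big],
\]
and our integrability condition is
\begin{equation}\tag{UI}\label{UI}
\lim_{b\to\infty}\limsup_{n\to\infty}\kappa_n(x,b)=0\quad\text{for every }x>0.
\end{equation}
It holds trivially if all $U^n$ coincide and $U^0(\infty)\in\LL^1$.

For $0<a<b$, put $\delta_n:=\sup_{z\in[a,b]}|U^n(z)-U^0(z)|$. On a uniform grid $(z_j)$ of $[a,b]$ with mesh $h$, monotonicity and concavity give
\[
\delta_n\le\sum_j|U^n(z_j)-U^0(z_j)|+U^0(a+h)-U^0(a).
\]
Hence $\delta_n\to0$ in $\LL^1$.

\begin{Lemma}\label{lemLower}
Suppose that \textup{(P)} holds. Then $\liminf_nu^n(x)\ge u^0(x)$ for every $x>0$. If, in addition, $u^n(x)\to u^0(x)$ for every $x>0$, then \eqref{UI} holds.
\end{Lemma}

\begin{proof}
Fix $x_0>0$ and $0<a<b$, and let $\widehat X_T$ be optimal in the base market for $x_0$. Choose $f^n\in\cC^n$ with $x_0f^n\to\widehat X_T$, and put $h^n:=(x_0f^n+a)\wedge b$. For $x\ge0$ and $f\in\cC^n$, we have $h^n\vee xf\in(x_0+a+x)\cC^n$ and
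\[
U^n(h^n\vee xf)\ge U^0(h^n)-\delta_n+(U^n(xf)-U^n(b))^+.
\]
By dominated convergence,
\[
u^n(x_0+a+x)\ge\E\big[U^0((\widehat X_T+a)\wedge b)\big]+\kappa_n(x,b)-o(1),\qquad n\to\infty.
\]
As $b\to\infty$, the expectation increases to a limit that is at least $u^0(x_0)$. With $x=0$, we get $\liminf_nu^n(x_0+a)\ge u^0(x_0)$, and the first claim follows from the continuity of $u^0$. If $u^n\to u^0$ pointwise, we get
\[
\lim_{b\to\infty}\limsup_n\kappa_n(x,b)\le u^0(x_0+a+x)-u^0(x_0).
\]
The right-hand side tends to $0$ as $x_0\to\infty$, because $(u^0)'(\infty)=0$.
\end{proof}

Applied to a constant sequence of markets and fields, the lemma gives
\begin{equation}\label{eqKappa0}
\lim_{b\to\infty}\kappa_0(x,b)=0,\qquad x>0.
\end{equation}

\begin{Lemma}\label{lemUpper}
Suppose that \textup{(D)} and \eqref{UI} hold, and fix $x>0$. Then $\limsup_nu^n(x)\le u^0(x)$. If $u^n(x)\to u^0(x)$, then $\widehat X^n_T\to\widehat X^0_T$.
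\end{Lemma}

\begin{proof}
Let $y:=(u^0)'(x)$ and $g:=(U^0)'(\widehat X^0_T)/y\in\cD^0$. The random function
\[
\Psi(z):=V^0(yg)+ygz-U^0(z)
\]
is nonnegative and strictly convex, and it vanishes only at $\widehat X^0_T$. Also, $\E[V^0(yg)]=u^0(x)-xy$. Choose $g^n\in\cD^n$ with $g^n\le g$ and $g^n\to g$; the convergence then holds in $\LL^1$. For $h^n:=(\widehat X^n_T+a)\wedge b$, we have
\[
\E[gh^n]\le x+a+b\,\E[g-g^n],\qquad u^n(x)\le\E[U^0(h^n)]+\E[\delta_n]+\kappa_n(x,b).
\]
Therefore,
\[
u^n(x)+\E[\Psi(h^n)]\le u^0(x)+ya+\kappa_n(x,b)+o(1).
\]
Letting $a=a_n\to0$ and $b=b_n\to\infty$ slowly enough, we obtain
\[
\limsup_n\big(u^n(x)+\E[\Psi(h^n)]\big)\le u^0(x).
\]
This proves the first claim. If $u^n(x)\to u^0(x)$, then $\Psi(h^n)\to0$. Hence $h^n\to\widehat X^0_T$, and so $\widehat X^n_T\to\widehat X^0_T$.
\end{proof}

\begin{Proposition}\label{propConverse}
Suppose that $u^n(x)\to u^0(x)$ for every $x>0$ whenever $U^n=g\phi$ for all $n$, where $0<g\in\LL^1$ and $\phi$ is a bounded deterministic Inada function. Then \textup{(P)} and \textup{(D)} hold. In turn, \textup{(P)} and \textup{(D)} imply that $N^{n,\Q}_T\to N^{0,\Q}_T$ for every $\Q\in\cQ$.
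\end{Proposition}

\begin{proof}
\emph{Step 1: \textup{(D)}.} Strictly positive elements are dense in $\cD^0$, so let $0<g\in\cD^0$. Given $\eps>0$, choose $\phi$ with $|\phi(z)-z\wedge1|\le\eps$ for all $z$. The conjugate of $g\phi$ satisfies $|V(y)-(g-y)^+|\le\eps g$. Since $g\in\cD^0$, we have $u^0(x)\le x+\eps$. The functions $u^n$ are nondecreasing, bounded by $1+\eps$, and converge pointwise to $u^0$. Using a finite grid in $(0,1]$, we deduce that
\[
\limsup_nv^n(1)=\limsup_n\,\sup_{x>0}\,(u^n(x)-x)\le\eps.
\]
Thus $\limsup_n\inf_{g'\in\cD^n}\E[(g-g')^+]\le2\eps$. As $\eps$ is arbitrary and the sets $\cD^n$ are solid, (D) follows.

\emph{Step 2: \textup{(P)}.} Let $\cC'$ be the set of $f\in\cC^0$ that are limits of sequences $f^n\in\cC^n$. It is convex, solid, closed, and bounded in probability. Fix $\phi$ with $\phi(0)=0$. By Step 1 and Lemma \ref{lemUpper}, $\cC'$ contains the optimizer of the base market for initial wealth $1$ and each field $g\phi$.

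The set $\mathcal A:=\{\phi(f):f\in\cC'\}$ is solid in $\LL^1_+$ and closed in $\LL^1$. It is convex because $\phi$ is concave. Suppose that $f\in\cC^0\setminus\cC'$. By the Hahn--Banach theorem, there is $g\in\LL^\infty$ with
\[
\E[g\phi(f)]>\sup_{f'\in\cC'}\E[g\phi(f')].
\]
By solidity, the right-hand side is unchanged if $g$ is replaced by $g^+$. Hence the inequality also holds for $g^++\eps$ with a small $\eps>0$. This is impossible, as $\cC'$ contains the optimizer for $(g^++\eps)\phi$.

\emph{Step 3.} Assume (P) and (D), and choose $f^n\in\cC^n$ and $g^n\in\cD^n$ with $f^n\to N^{0,\Q}_T$ and $g^n\to Y^{0,\Q}_T$. The variables $f^n/N^{n,\Q}_T$ and $g^nN^{n,\Q}_T/Z^\Q_T$ have $\Q$-expectations at most $1$, and their product tends to $1$. Lemma \ref{lemAB} completes the proof.
\end{proof}

\section{Stability analysis}\label{secStab}

\subsection{Uniform convergence of the indirect utility}
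The measure that closes the gap in \eqref{eqDual} depends on $\tau$. The main step below shows that finitely many measures nearly close it at all times at once.

\begin{Proposition}\label{propUnif}
Suppose that \eqref{UI} holds and that $N^{n,\Q}\to N^{0,\Q}$ uniformly in probability for every $\Q\in\cQ$. Then
\begin{equation}\label{eqL1}
\lim_{n\to\infty}\sup_{\tau\in\cT}\E\big[|u^n(x,\tau)-u^0(x,\tau)|\big]=0,\qquad x>0.
\end{equation}
Further, if $X^n$, $n\ge0$, are positive adapted processes and $X^n\to X^0$ uniformly in probability, then
\begin{equation}\label{eqUnif}
\lim_{n\to\infty}\sup_{\tau\in\cT}\PP\big[|u^n(X^n_\tau,\tau)-u^0(X^0_\tau,\tau)|>\eps\big]=0,\qquad\eps>0.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $x>0$. In Steps 1--3, we suppose that $U^n=U$ for all $n$ and that $B:=\sup_z|U(z)|\in\LL^1$. Then also $|V|\le B$.

\emph{Step 1.} For $\Q\in\cQ$ and rational $y>0$, consider the non-adapted processes
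\[
\alpha^{n,\Q}_t:=U(xN^{n,\Q}_T/N^{n,\Q}_t),\qquad\beta^{n,\Q,y}_t:=V(yY^{n,\Q}_T/Y^{n,\Q}_t)+xy.
\]
They are c\`adl\`ag and dominated by $B+xy$. Hence the optional projection $\Gamma^{\Q,y}$ of $\beta^{0,\Q,y}-\alpha^{0,\Q}$ is c\`adl\`ag \cite[VI.47--50]{DM82}. It is nonnegative by \eqref{eqDual}. We claim that, for every nondecreasing sequence $(\tau_k)$ in $\cT$, there is $\Q\in\cQ$ with
\begin{equation}\label{eqGap}
\inf_y\lim_{k\to\infty}\Gamma^{\Q,y}_{\tau_k}=0\quad\text{a.s.}
\end{equation}

Apply Lemma \ref{lemFOC} in the base market with $\xi=x$ and $D:=\bigcap_k\oc{\tau_k,T}$, and omit the superscripts $0$ and $\Q$. For $X\in\{N,Y,Z\}$, we have $X^D_T=\lim_kX_T/X_{\tau_k}$. Let $\mathcal H:=\bigvee_k\cF_{\tau_k}$ and $\eta:=(c/x)\lim_kZ_{\tau_k}$, which is $\mathcal H$-measurable. Then \eqref{eqFOC} reads $U'(xN^D_T)=\eta Y^D_T$. As $V$ is decreasing, on $\{y\ge\eta\}$ we get
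\[
\lim_k(\beta^y_{\tau_k}-\alpha_{\tau_k})\le V(\eta Y^D_T)+xy-U(xN^D_T)=xy-x\eta Z^D_T.
\]
We have $\E[Z^D_T|\mathcal H]=1$. By Hunt's lemma, that is, dominated convergence along increasing $\sigma$-fields, $\lim_k\Gamma^{\Q,y}_{\tau_k}\le x(y-\eta)$ on $\{y\ge\eta\}$. This proves \eqref{eqGap}.

\emph{Step 2.} Fix $\eps>0$, and let $\mathcal G$ be the family of finite minima of the processes $\Gamma^{\Q,y}$. For $\Gamma\in\mathcal G$, set
\[
\sigma(\Gamma):=\inf\{t\in[0,T]:\Gamma_t\ge\eps\}\in[0,T]\cup\{\infty\}.
\]
These stopping times are directed upwards. Hence there is a nonincreasing sequence $\Gamma^k\in\mathcal G$ such that $\sigma_k:=\sigma(\Gamma^k)$ increases to $\sigma:=\esssup_{\Gamma\in\mathcal G}\sigma(\Gamma)$.

Let $\Gamma\in\mathcal G$. The times $\sigma(\Gamma\wedge\Gamma^k)$ lie between $\sigma_k$ and $\sigma$, and on $\{\sigma\le T\}$ we have $\Gamma\ge\eps$ at each of them. Either one of them equals $\sigma$, or they approach $\sigma$ strictly from the left, as do the $\sigma_k$. Consequently,
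\[
\max\big(\Gamma_\sigma,\ \lim_k\Gamma_{\sigma_k}\big)\ge\eps\quad\text{a.s. on }\{\sigma\le T\},\qquad\Gamma\in\mathcal G.
\]
Now apply \eqref{eqGap} to $\tau_k=\sigma_k\wedge T$ and to $\tau_k=\sigma\wedge T$. Take minima over the two resulting measures and over growing finite sets of rationals $y$. Along this sequence in $\mathcal G$, the maximum above tends to $0$. Hence $\sigma=\infty$ a.s., and so $\PP[\sigma_k\le T]\to0$.

\emph{Step 3.} Fix $k$, write $\Gamma^k=\min_{i\le m}\Gamma^{\Q_i,y_i}$, and put
\[
\Delta_n:=\sum_{i\le m}\sup_t\Big(|\alpha^{n,\Q_i}_t-\alpha^{0,\Q_i}_t|+|\beta^{n,\Q_i,y_i}_t-\beta^{0,\Q_i,y_i}_t|\Big).
\]
By hypothesis, $\Delta_n\to0$. As $\Delta_n\le4mB$, the convergence holds in $\LL^1$. Applying \eqref{eqDual} in markets $n$ and $0$, we get
\[
|u^n(x,\tau)-u^0(x,\tau)|\le\Gamma^k_\tau+\E_\tau[\Delta_n],\qquad\tau\in\cT.
\]
The left-hand side is also at most $2\E_\tau[B]$. Its expectation is therefore bounded by
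\[
\eps+\E[\Delta_n]+2\E\big[\E_\tau[B]1_{\{\sigma_k\le T\}}\big].
\]
Since the family $(\E_\tau[B])_{\tau\in\cT}$ is uniformly integrable, \eqref{eqL1} follows by letting $n\to\infty$, then $k\to\infty$, and then $\eps\to0$.

\emph{Step 4.} We turn to general fields. Let $0<a<x/4$ and $b>a$. Define an Inada field $\widetilde U$ by $\widetilde U=U^0$ on $[a,b]$ and
\[
\widetilde U'(z)=(U^0)'(a)(a/z)^{1/2},\quad z<a,\qquad\widetilde U'(z)=(U^0)'(b)(b/z)^{q},\quad z>b,
\]
where $q>1$. By concavity, $(U^0)'(a)$ and $(U^0)'(b)$ are integrable. So Steps 1--3 apply to the indirect utilities $\widetilde u^n$ of $\widetilde U$, and for large $q$ the variable $\zeta:=\widetilde U(\infty)-\widetilde U(b)$ satisfies $\E[\zeta]\le a$. Comparing with the values at $(z+a)\wedge b$, we find, for $z\ge0$ and $n\ge0$,
\[
\widetilde U(z)\le U^n(z+a)+\delta_n+\zeta,\qquad U^n(z)\le\widetilde U(z+a)+\delta_n+(U^n(z)-U^n(b))^+.
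\]
For $\rho\in\cC^n_{\tau T}$, we have $z\rho+a\in(z+a)\cC^n_{\tau T}$. Inserting the optimizers from Lemma \ref{lemDual}, we obtain, for $z>0$,
\begin{align*}
\widetilde u^n(z,\tau)&\le u^n(z+a,\tau)+\E_\tau[\delta_n+\zeta],\\
u^n(z,\tau)&\le\widetilde u^n(z+a,\tau)+\E_\tau[\delta_n]+r,
\end{align*}
where $r\ge0$ and $\E[r]\le\kappa_n(z,b)$. We use these inequalities in markets $n$ and $0$, together with \eqref{eqL1} for $\widetilde u^n(x\pm a,\tau)$. They place $u^n(x,\tau)$ between $u^0(x-2a,\tau)$ and $u^0(x+2a,\tau)$ up to the error terms, and give
\begin{align*}
\limsup_n\sup_\tau\E\big[|u^n(x,\tau)-u^0(x,\tau)|\big]&\le\sup_\tau\E\big[u^0(x+2a,\tau)-u^0(x-2a,\tau)\big]\\
&\quad+a+\kappa_0(x,b)+\limsup_n\kappa_n(x,b).
\end{align*}
The concave functions $z\mapsto\E[u^0(z,\tau)]$ lie between $\E[U^0(z)]$ and $u^0(z)$. Hence they are locally Lipschitz on $(0,\infty)$, uniformly in $\tau$. Letting $b\to\infty$, by \eqref{UI} and \eqref{eqKappa0}, and then $a\to0$, we get \eqref{eqL1}.

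\emph{Step 5.} Fix $k$ and a finite grid $x_j=1/k+jh$ that covers $[1/k,k+2h]$. On the event where $X^n_\tau,X^0_\tau\in[1/k,k]$ and $|X^n_\tau-X^0_\tau|\le h$, both values lie in one interval $[x_j,x_{j+2}]$. There, by monotonicity and concavity,
\[
|u^n(X^n_\tau,\tau)-u^0(X^0_\tau,\tau)|\le\sum_j|u^n(x_j,\tau)-u^0(x_j,\tau)|+u^0(x_2,\tau)-u^0(x_0,\tau).
\]
By \eqref{eqL1} and the uniform Lipschitz bound, \eqref{eqUnif} follows on letting $n\to\infty$, then $h\to0$, and then $k\to\infty$.
\end{proof}

\subsection{Necessary and sufficient conditions}

\begin{Theorem}\label{thmMain}
Let Assumption \ref{asNUPBR} hold. Then the following are equivalent.
\begin{enumerate}
\item[(i)] For every bounded deterministic Inada function $\phi$ and all $\Q\in\cQ$, $x>0$, and $\tau\in\cT$,
\[
\esssup_{\rho\in\cC^n_{\tau T}}\E^\Q_\tau[\phi(x\rho)]\longrightarrow\esssup_{\rho\in\cC^0_{\tau T}}\E^\Q_\tau[\phi(x\rho)].
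\]
\item[(ii)] For every $\Q\in\cQ$, $N^{n,\Q}\to N^{0,\Q}$ in $\Sem$.
\item[(iii)] Every $X\in\cX^0$ is the limit in $\Sem$ of a sequence $X^n\in\cX^n$, and \textup{(D)} holds.
\item[(iv)] For all Inada fields $U^n$ satisfying Assumption \ref{asU} and \eqref{UI}, the indirect utilities converge uniformly in the sense of \eqref{eqL1} and \eqref{eqUnif}, and for every initial wealth $x>0$,
\[
\widehat X^n\to\widehat X^0\quad\text{and}\quad\widehat Y^n\to\widehat Y^0\quad\text{in }\Sem.
\]
\end{enumerate}
If these conditions and Assumption \ref{asU} hold, then \eqref{UI} is necessary and sufficient for $u^n(x)\to u^0(x)$ to hold for every $x>0$. If the base market satisfies no free lunch with vanishing risk (NFLVR), it is enough to require \textup{(i)} for $\tau=0$.
\end{Theorem}

We call the sequence of markets \emph{stable} if it satisfies (i)--(iv).

\begin{Remark}
In \eqref{eqUnif}, $X^n$ can be the wealth of a fixed suboptimal strategy in market $n$, as in \cite{Mos21}. By the optional section theorem, \eqref{eqUnif} implies that any optional versions of the indirect utility processes converge uniformly on $[0,T]$ in probability.
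\end{Remark}

\begin{Remark}
For stable markets, \eqref{UI} holds if, for every $y>0$, there are $g^n\in\cD^n$ such that the variables $(V^n)^+(yg^n)$ are uniformly integrable. This is the type of condition used in \cite{LZ07,KZ11}. Indeed, $\bigcup_n\cC^n$ is bounded in probability by (ii), and for $b\ge1$,
\[
(U^n(xf)-U^n(b))^+\le\big((V^n)^+(yg^n)+|U^n(1)|\big)1_{\{xf>b\}}+xyfg^n.
\]
\end{Remark}

\begin{Remark}
The measure in (i) has to vary, because under $\PP$ all martingale markets have the same indirect utility $\phi(x)$. Without NFLVR, $\tau$ has to vary as well. On the filtration of a Brownian motion $W$, let $dR=dW+\theta\,dt$, where $\cE(-\theta\cdot W)_T=1/2$. Then $\cC=\{f\ge0:\E[f]\le2\}$. One can choose such a $\theta$ supported on $[0,T/2]$ and another supported on $[T/2,T]$. The two markets have the same values at time $0$, but different num\'eraire portfolios.
\end{Remark}

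\begin{proof}[Proof of Theorem \ref{thmMain}]
For $U^n=Z^\Q_T\phi$, the essential supremum in (i) equals $u^n(x,\tau)/Z^\Q_\tau$. Hence (iv) implies (i), and so does (ii), by Proposition \ref{propUnif}.

\emph{\textup{(i)} implies \textup{(iii)}.} Take $\Q$-expectations in (i). By Lemma \ref{lemDual}, the markets $1_{\oc{\tau,T}}\cdot R^n$ then satisfy the hypothesis of Proposition \ref{propConverse}. Thus $N^{n,\Q}_T/N^{n,\Q}_\tau\to N^{0,\Q}_T/N^{0,\Q}_\tau$. The case $\tau=0$ gives (D) and the convergence of $N^{n,\Q}_T$. Therefore,
\begin{equation}\label{eqTau}
N^{n,\Q}_\tau\to N^{0,\Q}_\tau,\qquad\Q\in\cQ,\ \tau\in\cT.
\end{equation}

Let $X\in\cX^0$ be positive, and let $Y$ be given by Theorem \ref{thmKnown}(b) for the base market. Let $\tau\in\cT$ be such that $Y$ and $XY$, stopped at $\tau$, are martingales. Define $\Q,\Q'\in\cQ$ by the densities $X_\tau Y_\tau$ and $Y_\tau$. Both $N^{0,\Q}_\tau/X_\tau$ and its reciprocal have $\Q$-expectation at most $1$. By Lemma \ref{lemAB}, $N^{0,\Q}_\tau=X_\tau$. In the same way, $N^{0,\Q'}_\tau=1$.

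Under $\Q'$, the processes $1/N^{n,\Q'}$ and $N^{n,\Q}/N^{n,\Q'}$ are supermartingales, and $X_{\cdot\wedge\tau}$ is a martingale. By \eqref{eqTau} and Lemma \ref{lemS}, these supermartingales, stopped at $\tau$, converge in $\Sem$ to $1$ and to $X_{\cdot\wedge\tau}$. Hence $N^{n,\Q}_{\cdot\wedge\tau}\to X_{\cdot\wedge\tau}$ in $\Sem$. Since $\PP[\tau<T]$ can be made arbitrarily small, a diagonal argument gives (iii).

\emph{\textup{(iii)} implies \textup{(ii)}.} Conditions (P) and (D) hold, so $N^{n,\Q}_T\to N^{0,\Q}_T$ by Proposition \ref{propConverse}. Take positive $X^n\in\cX^n$ with $X^n\to N^{0,\Q}$ in $\Sem$. By Lemma \ref{lemS}, the $\Q$-supermartingales $X^n/N^{n,\Q}$ converge to $1$ in $\Sem$, and (ii) follows.

\emph{\textup{(ii)} and \textup{(iii)} imply \textup{(iv)}.} Proposition \ref{propUnif} gives \eqref{eqL1} and \eqref{eqUnif}, and then Lemma \ref{lemUpper} gives $\widehat X^n_T\to\widehat X^0_T$. If differentiable concave functions converge pointwise to a differentiable limit, their derivatives converge locally uniformly. Thus $(u^n)'(x)\to(u^0)'(x)$. Arguing along a.s.\ convergent subsequences, we also get $(U^n)'(\widehat X^n_T)\to(U^0)'(\widehat X^0_T)$.

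Hence the density processes $\widehat Z^n$ of the measures $\widehat\Q^n$ satisfy $\widehat Z^n_T\to\widehat Z^0_T$. The supermartingales $S^n:=Y^{n,\widehat\Q^n}N^{n,\widehat\Q^0}$ start from $1$, and $S^n_T\to\widehat Z^0_T$ as well. By Lemma \ref{lemS}, both $\widehat Z^n$ and $S^n$ converge to $\widehat Z^0$ in $\Sem$. By (ii), the processes
\[
\widehat Y^n=(u^n)'(x)\,S^n/N^{n,\widehat\Q^0},\qquad\widehat X^n=xN^{n,\widehat\Q^0}\widehat Z^n/S^n
\]
converge in $\Sem$ to $\widehat Y^0$ and $\widehat X^0$.

The necessity of \eqref{UI} is contained in Lemma \ref{lemLower}.

Finally, assume NFLVR for the base market and (i) for $\tau=0$. Proposition \ref{propConverse} gives (P), (D), and the convergence of every $N^{n,\Q}_T$. By \cite{DS98}, there is $\Q'\in\cQ$ under which all $X\in\cX^0$ are local martingales. Then $N^{0,\Q'}=1$, and $1/N^{n,\Q'}\to1$ in $\Sem$ by Lemma \ref{lemS}. Let $X\in\cX^0$, and let $X_{\cdot\wedge\tau}$ be a $\Q'$-martingale. By (P), there are $X^n\in\cX^n$ with $(X_\tau-X^n_T)^+\to0$. Lemma \ref{lemS}, applied to $X^n/N^{n,\Q'}$, shows that $X^n\to X_{\cdot\wedge\tau}$ in $\Sem$. As above, (iii) follows.
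\end{proof}

\subsection{First-order behavior}
In this subsection, $U^n=U$ for all $n$. We impose the growth condition of \cite{Mos21}, which holds if the relative risk aversion is bounded away from $0$ and $\infty$.

\begin{Assumption}\label{asRRA}
There are constants $\gamma_1,\gamma_2>0$ such that, for $x>0$ and $z\in(0,1]$,
\[
U'(zx)\le z^{-\gamma_1}U'(x),\qquad-V'(zx)\le-z^{-\gamma_2}V'(x).
\]
\end{Assumption}

Fix $\tau\in\cT$ and $\cF_\tau$-measurable $\xi^n>0$. After localizing in $\cF_\tau$, we may suppose that $\xi^0$ takes values in some $[1/k,k]$. Let $\Q$ and $\eta$ satisfy \eqref{eqOpt} for $\xi^0$ in the base market, and set
\[
\Theta^n:=\frac{N^{n,\Q}_T/N^{n,\Q}_\tau}{N^{0,\Q}_T/N^{0,\Q}_\tau},\qquad\Xi^n:=\frac{\xi^n}{\xi^0}\,\Theta^n,\qquad\ell_p(z):=\int_1^zs^{p-1}ds.
\]

\begin{Theorem}\label{thmDeriv}
Under Assumption \ref{asRRA}, for every $n$,
\begin{equation}\label{eqSand}
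\E^\Q_\tau\big[\ell_{1-\gamma_1}(\Xi^n)\big]\le\frac{u^n(\xi^n,\tau)-u^0(\xi^0,\tau)}{\xi^0\eta}\le\E^\Q_\tau\big[\ell_{\gamma_2-1}(\Xi^n)\big].
\end{equation}
Suppose further that $0\ne\eps_n\to0$, that $\eps_n^{-1}\log(\xi^n/\xi^0)\to\dot\xi$ and $\eps_n^{-1}\log\Theta^n\to\dot\Theta$, and that $\sup_n\E^\Q[\exp(c|\eps_n^{-1}\log\Theta^n|)]<\infty$ for some $c>0$. Then
\begin{equation}\label{eqDeriv}
\frac{u^n(\xi^n,\tau)-u^0(\xi^0,\tau)}{\eps_n}\longrightarrow\xi^0\eta\,\big(\dot\xi+\E^\Q_\tau[\dot\Theta]\big).
\end{equation}
\end{Theorem}

\begin{Remark}
To first order, every perturbation thus acts as the change of num\'eraire $\Theta^n$. For the family in \cite[section 4]{Mos21}, in the notation used there, $\Theta^\eps=L^\eps_\tau/L^\eps_T$, and \eqref{eqDeriv} is the derivative computed in that paper.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thmDeriv}]
Integrating the inequalities of Assumption \ref{asRRA}, separately for $z\le1$ and $z\ge1$, we find that, for $y=U'(x)$ and all $z>0$,
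\[
U(xz)-U(x)\ge xy\,\ell_{1-\gamma_1}(z),\qquad V(y/z)-V(y)\le xy\,\ell_{\gamma_2-1}(z).
\]
Put $f:=\xi^0N^{0,\Q}_T/N^{0,\Q}_\tau$ and $g:=U'(f)$, so that $fg=\xi^0\eta Z^\Q_T/Z^\Q_\tau$. In market $n$, apply \eqref{eqDual} with $\Q$, $\xi^n$, and $\xi^0\eta/\xi^n$:
\[
\E_\tau[U(f\,\Xi^n)]\le u^n(\xi^n,\tau)\le\E_\tau[V(g/\Xi^n)]+\xi^0\eta.
\]
For $n=0$, these are equalities. Subtracting them gives \eqref{eqSand}.

Next, $|\ell_p(z)|\le|\log z|e^{|p\log z|}$, so the moment bound yields $\eps_n^{-1}\ell_p(\Theta^n)\to\dot\Theta$ in $\LL^1(\Q)$ for every $p$. Since $\ell_p(zz')=\ell_p(z)+z^p\ell_p(z')$, both bounds in \eqref{eqSand}, divided by $\eps_n$, converge to $\dot\xi+\E^\Q_\tau[\dot\Theta]$.
\end{proof}

\section{Conditions on the returns}\label{secRet}

\subsection{Continuous returns}
If $R^n$ is continuous, NUPBR means that $R^n=M^n+\int d\langle M^n\rangle\lambda^n$, where $M^n$ is a continuous local martingale and $\lambda^n$ is $M^n$-integrable. In this case $N^{n,\PP}=\cE(\lambda^n\cdot R^n)$, see \cite{Kar10}. Put $\Lambda^n:=\lambda^n\cdot M^n$. For a continuous local martingale $L$, let $\Pi^nL$ be its Kunita--Watanabe projection onto the stochastic integrals with respect to $M^n$.

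\begin{Theorem}\label{thmCont}
Let every $R^n$ be continuous. The markets are stable if and only if
\[
\langle\Lambda^n-\Lambda^0\rangle_T\to0\quad\text{and}\quad\langle\Pi^nL-\Pi^0L\rangle_T\to0
\]
for every continuous local martingale $L$.
\end{Theorem}

\begin{proof}
Let $\Q\in\cQ$, and let $L$ be the continuous martingale part of $\cL(Z^\Q)$. Write $\Pi^nL=\vartheta^n\cdot M^n$. By Girsanov's theorem, passing to $\Q$ replaces $\lambda^n$ by $\lambda^n+\vartheta^n$. Hence
\[
\cL(N^{n,\Q})=\Lambda^n+\Pi^nL+\langle\Lambda^n+\Pi^nL,\Lambda^n\rangle.
\]
Under the stated conditions, the martingale parts converge in $\Sem$. By the Kunita--Watanabe inequality, the brackets converge in total variation. This gives (ii).

Conversely, (ii) implies that $\langle\Lambda^n+\Pi^nL-\Lambda^0-\Pi^0L\rangle_T\to0$. Taking $\Q=\PP$ gives the first condition. Taking $Z^\Q=\cE(L)$ gives the second when $\langle L\rangle_T$ is bounded, and the general case follows by stopping.
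\end{proof}

\begin{Remark}
Let $dR^n=\sigma^n(dW+\theta^ndt)$ for a finite-dimensional Brownian motion $W$, with $\theta^n$ in the range of $(\sigma^n)^\top$. The markets are stable if and only if $\int_0^T|\theta^n_t-\theta^0_t|^2dt\to0$ and the orthogonal projections onto these ranges converge in $\PP\otimes dt$-measure.

For the perturbations in \cite{Mos21}, the projections do not depend on small $\eps$, and $\Lambda^\eps-\Lambda^0$ is linear in $\eps$. These markets are therefore stable as soon as they satisfy NUPBR. For utilities bounded above, no moment condition on the perturbation is needed.
\end{Remark}

\subsection{Returns with jumps}
Now let $d_n=d$ for all $n$. Choose a predictable nondecreasing process $G$ with respect to which the characteristics of all $R^n$ are absolutely continuous \cite[II.2.9]{JS03}. Let $c^n$ and $F^n$ be the corresponding diffusion matrix and jump kernel. Let $\mu$ be a finite measure on the predictable $\sigma$-field that is equivalent to $\PP\otimes dG$. For It\^o semimartingales, one can take $\mu=\PP\otimes dt$. As in \cite{KK07}, the \emph{solvency constraints} and the \emph{null investments} are the predictable random sets
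\begin{align*}
K^n&:=\{p\in\R^d:\ F^n(\{z:p^\top z<-1\})=0\},\\
\mathcal N^n&:=\{p\in\R^d:\ c^np=0,\ F^n(\{z:p^\top z\ne0\})=0\}.
\end{align*}
Let $P^n$ be the orthogonal projection onto $(\mathcal N^n)^\perp$. Its rank $r^n$ is the number of non-redundant assets.

The set $K^n$ is closed and convex, contains $0$, and satisfies $K^n+\mathcal N^n=K^n$. A predictable $\theta$ satisfies $\theta^\top\Delta R^n\ge-1$ if and only if $\theta\in K^n$ $\mu$-a.e. A bounded predictable $H$ lies in $\mathcal N^n$ $\mu$-a.e.\ if and only if $[H\cdot R^n]=0$. In that case $H\cdot R^n$ is continuous and of finite variation, so it vanishes by NUPBR. By truncation, any $R^n$-integrable $H$ can therefore be replaced by $P^nH$.

\begin{Assumption}\label{asRank}
Each coordinate of $R^n$ converges in $\Sem$ to that of $R^0$, and $\mu[r^n>r^0]\to0$.
\end{Assumption}

The second requirement is automatic if $r^0=d$ $\mu$-a.e., that is, if the base market has no redundant assets.

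\begin{Lemma}\label{lemRank}
Under Assumption \ref{asRank}, the following convergences hold in $\mu$-measure.
\begin{enumerate}
\item[(a)] $P^n\to P^0$.
\item[(b)] If $H^n$ is $R^n$-integrable and $[H^n\cdot R^n]_T\to0$, then $P^nH^n\to0$.
\item[(c)] If $\theta^n\in K^n$ are predictable and $|\theta^n|\le k$ for a constant $k$, then $\dist(\theta^n,K^0)\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
It suffices to argue along subsequences. We may thus suppose that $e_n:=\sum_i[R^{n,i}-R^{0,i}]_T\to0$ a.s. Then $\zeta:=(1+\sup_{n\ge0}\sum_i[R^{n,i}]_T)^{-1}>0$. On the predictable $\sigma$-field, the matrix-valued measure
\[
D\mapsto\E\Big[\zeta\int_0^T1_D\,d[R^n,R^n]\Big]
\]
has a nonnegative definite density $a^n$ with respect to $\mu$. For bounded predictable $H$,
\begin{equation}\label{eqDol}
\int H^\top a^nH\,d\mu=\E\big[\zeta\,[H\cdot R^n]_T\big].
\end{equation}
Applying this to the columns of the projections onto $\ker a^n$ and onto $\mathcal N^n$, we see that $\ker a^n=\mathcal N^n$ $\mu$-a.e.

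By the Kunita--Watanabe inequality, every entry of $a^n-a^0$ has $\LL^1(\mu)$-norm at most $2\E[\sqrt{\zeta e_n}]$. This tends to $0$, because $\zeta e_n\le4$. Along a further subsequence, $\mu$-a.e., we have $a^n\to a^0$ and $r^n\le r^0$ eventually. The rank is lower semicontinuous, so $r^n=r^0$ eventually. Consequently, $P^n\to P^0$, which is (a). Moreover, eventually $a^n\ge\frac12\alpha P^n$, where $\alpha$ is the smallest positive eigenvalue of $a^0$, and $\alpha:=1$ if $a^0=0$.

For (b), replace $H^n$ by $P^nH^n/(1\vee|P^nH^n|)$, which does not increase the bracket. The right-hand side of \eqref{eqDol} then tends to $0$ by bounded convergence. The lower bound on $a^n$ gives the claim.

For (c), let $\psi(p,z):=((-1-p^\top z)^+\wedge1)^2$ and $\bar\psi(p):=\int\psi(p,z)F^0(dz)$. The function $\bar\psi$ is lower semicontinuous and vanishes exactly on $K^0$. As $(\theta^n)^\top\Delta R^n\ge-1$, we have
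\[
\sum_{t\le T}\psi(\theta^n_t,\Delta R^0_t)\le k^2e_n\to0.
\]
The partial sums are dominated by the number of jumps of $R^0$ larger than $1/k$ in norm, which is locally bounded. After localizing and passing to compensators, we get $\bar\psi(\theta^n)\to0$ in $\mu$-measure, hence $\mu$-a.e.\ along a subsequence. Every cluster point of the bounded sequence $\theta^n$ then lies in $K^0$.
\end{proof}

\begin{Theorem}\label{thmJump}
Let Assumptions \ref{asNUPBR} and \ref{asRank} hold. The markets are stable if and only if both of the following conditions are satisfied.
\begin{enumerate}
\item[(K)] For every bounded predictable $\theta\in K^0$, $\dist(\theta,K^n)\to0$ in $\mu$-measure.
\item[(N)] $N^{n,\PP}_T\to N^{0,\PP}_T$ in law.
\end{enumerate}
In this case, for all Inada fields satisfying Assumption \ref{asU} and \eqref{UI}, the optimal strategies converge: if $\widehat X^n=x+\widehat H^n\cdot R^n$, then
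\[
P^n\widehat H^n\to P^0\widehat H^0\quad\text{in $\mu$-measure}.
\]
Given \textup{(K)}, condition \textup{(N)} holds whenever $\E[\log N^{n,\PP}_T]\to\E[\log N^{0,\PP}_T]<\infty$.
\end{Theorem}

\begin{Remark}
None of (K), (N), and the rank condition can be dropped. Let $W$ be a Brownian motion. In each of the following examples, $R^n\to R^0$ in $\Sem$, exactly one of the three fails, and the markets are not stable.
\begin{itemize}
\item $R^0=W$, and $R^n$ is $W$ minus a compensated Poisson process of intensity $1/n$. Here $K^n=(-\infty,1]$ and $K^0=\R$.
\item $R^0=W$ and $R^n_t=W_t+\sqrt n\,(t\wedge\frac1n)$. Here $N^{0,\PP}=1$, while $\log N^{n,\PP}_T$ is Gaussian with variance $1$ for $n\ge1/T$.
\item $R^0=0$ and $R^n=W/n$. Here $r^n=1$ and $r^0=0$.
\end{itemize}
\end{Remark}

\begin{proof}[Proof of Theorem \ref{thmJump}]
\emph{Step 1: necessity.} Condition (N) follows from (ii). It is enough to check (K) for $(1-\eps)\theta$, so we may suppose that $X:=\cE(\theta\cdot R^0)$ is positive. By (iii), there are positive $X^n=\cE(\theta^n\cdot R^n)$ converging to $X$ in $\Sem$. Then $\theta^n\in K^n$ and
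\[
(\theta^n-\theta)\cdot R^n=\cL(X^n)-\cL(X)+\theta\cdot(R^0-R^n)\to0\quad\text{in }\Sem.
\]
By Lemma \ref{lemRank}(b), $P^n(\theta^n-\theta)\to0$ in $\mu$-measure. Since $\theta+P^n(\theta^n-\theta)\in K^n$, (K) holds.

\emph{Step 2: under \textup{(K)}, every $X\in\cX^0$ is a limit in $\Sem$ of $X^n\in\cX^n$.} The processes $\cE(\theta\cdot R^0)$ with bounded $\theta\in K^0$ are dense in $\cX^0$. For such a $\theta$, let $\theta^n$ be its nearest point in $K^n$. Then $|\theta^n|\le|\theta|$, and $\theta^n\to\theta$ in $\mu$-measure. Thus
\[
\theta^n\cdot R^n-\theta\cdot R^0=\theta^n\cdot(R^n-R^0)+(\theta^n-\theta)\cdot R^0\to0\quad\text{in }\Sem,
\]
and the stochastic exponentials converge as well.

\emph{Step 3: under \textup{(K)} and \textup{(N)}, $N^{n,\PP}\to N^{0,\PP}$ in $\Sem$.} Take positive $X^n\in\cX^n$ with $X^n\to N^{0,\PP}$ in $\Sem$. Let $(A,B)$ be a limit in law of a subsequence of $(X^n_T,N^{n,\PP}_T)$. Then $A$ and $B$ are strictly positive and have the same law, and $\E[A/B]\le1$.

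Let $l_k$ be the logarithm truncated to $[-k,k]$. The positive and negative parts of $l_k(A)-l_k(B)$ have equal expectations, and both increase with $k$. Hence $\E[\log^-(A/B)]=\E[\log^+(A/B)]\le1$. It follows that $\E[A/B-1-\log(A/B)]\le0$, that is, $A=B$. So $X^n_T/N^{n,\PP}_T\to1$, and Lemma \ref{lemS} gives $X^n/N^{n,\PP}\to1$ in $\Sem$.

In Steps 4 and 5, we assume (K) and (N), fix $\Q\in\cQ$, and prove (ii). Write $Z:=Z^\Q$ and $N^n:=N^{n,\Q}=\cE(\pi^n\cdot R^n)$, where $\pi^n=P^n\pi^n\in K^n$.

\emph{Step 4: large positions do not contribute.} Let $k_n\to\infty$ and $D_n:=\{|\pi^n|>k_n\}$. We claim that
\begin{equation}\label{eqLarge}
(N^n)^{D_n}_T\to1.
\end{equation}
The process $N^n/N^{n,\PP}$ is a $\PP$-supermartingale, and $1/N^n$ is a $\Q$-supermartingale. By Step 3 and \eqref{eqS}, the sequences $\sup_tN^n_t$ and $[1/N^n]_T$ are bounded in probability. So is
\[
[\pi^n\cdot R^n]_T=\int_0^T(N^n_t)^2\,d[1/N^n]_t.
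\]
Lemma \ref{lemRank}(b), applied to $\pi^n/k_n$, gives $\mu[D_n]\to0$.

Let $\mu'$ be constructed from $\cL(Z)$ as $\mu$ was from the returns. Off a predictable $\mu$-null set, $\mu'\ll\mu$, and we may set every $\pi^n$ equal to $0$ on that set. Then $\mu'[D_n]\to0$ too. By dominated convergence, $1_{D_n}\cdot\cL(Z)$ and $1_{D_n}\cdot\cL(N^{0,\PP})$ tend to $0$ in $\Sem$. By Step 3, so does $1_{D_n}\cdot\cL(N^{n,\PP})$. Hence
\[
(N^n/N^{n,\PP})^{D_n}_T\,(Z/N^n)^{D_n}_T=Z^{D_n}_T/(N^{n,\PP})^{D_n}_T\to1.
\]
Both factors on the left are terminal values of $\PP$-supermartingales starting from $1$. By Lemma \ref{lemAB}, each tends to $1$, and \eqref{eqLarge} follows.

\emph{Step 5: bounded positions can be reproduced in the base market.} For fixed $k$, let $\theta^{n,k}:=\pi^n1_{\{|\pi^n|\le k\}}$, and let $\bar\theta^{n,k}$ be its nearest point in $K^0$. Put $A^n:=\theta^{n,k}\cdot R^n$ and $\bar A^n:=\bar\theta^{n,k}\cdot R^0$. By Lemma \ref{lemRank}(c) and the decomposition in Step 2, $A^n-\bar A^n\to0$ in $\Sem$. As $|\bar\theta^{n,k}|\le k$, the terminal values and brackets of $\bar A^n$, and hence those of $A^n$, are bounded in probability. Recall that
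\[
\cE(A)_T=\exp\big(A_T-\tfrac12[A]^c_T\big)\,\Phi(\Delta A),\qquad\Phi(a):=\prod_i(1+a_i)e^{-a_i}.
\]
On complex $\ell^2$, the function $\Phi$ is analytic and $|\Phi(a)|\le e^{\|a\|^2/2}$. By Cauchy's estimate, it is Lipschitz on balls. Therefore $\cE(A^n)_T-\cE(\bar A^n)_T\to0$.

Choose $k_n\to\infty$ so slowly that this remains true with $k=k_n$, and let $\bar X^n:=\cE(\bar\theta^{n,k_n}\cdot R^0)\in\cX^0$. Thus $\bar X^n_T-(N^n)^{D_n^c}_T\to0$. As $1/N^n_T$ is bounded in probability, \eqref{eqLarge} gives
\[
\frac{\bar X^n_T}{N^n_T}=\frac{\bar X^n_T-(N^n)^{D_n^c}_T}{N^n_T}+\frac1{(N^n)^{D_n}_T}\to1.
\]
By Step 2, there are positive $X^n\in\cX^n$ with $X^n\to N^0$ in $\Sem$. The variables $X^n_T/N^n_T$ and $\bar X^n_T/N^0_T$ have $\Q$-expectations at most $1$, and their product tends to $1$. By Lemmas \ref{lemAB} and \ref{lemS}, $X^n/N^n\to1$ in $\Sem$. Hence $N^n\to N^0$ in $\Sem$, which is (ii).

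\emph{Step 6: the strategies.} Let $D:=\{|\widehat H^0|\le k\}$. By (iv),
\[
\big(1_D(\widehat H^n-\widehat H^0)\big)\cdot R^n=1_D\cdot(\widehat X^n-\widehat X^0)+(1_D\widehat H^0)\cdot(R^0-R^n)\to0\quad\text{in }\Sem.
\]
Parts (a) and (b) of Lemma \ref{lemRank} give $P^n\widehat H^n\to P^0\widehat H^0$ in $\mu$-measure on $D$, and $k$ is arbitrary.

\emph{Step 7: the last assertion.} By Step 2, take $X^n\in\cX^n$ with $X^n_T\to N^{0,\PP}_T$. Replace $X^n$ by $(1-\eps_n)X^n+\eps_n$, where $\eps_n\to0$ slowly. By Fatou's lemma, we can arrange that $\liminf_n\E[\log X^n_T]\ge\E[\log N^{0,\PP}_T]$. For $w_n:=X^n_T/N^{n,\PP}_T$ and large $n$,
\[
0\le\E[w_n-1-\log w_n]\le\E[\log N^{n,\PP}_T]-\E[\log X^n_T].
\]
Hence $w_n\to1$, and (N) follows.
\end{proof}

\section{Optimal strategies under weak convergence}\label{secWeak}

In this section, each market lives on its own filtered probability space, whose initial $\sigma$-field need not be trivial. All returns are $\R^d$-valued, and $\Rightarrow$ denotes convergence in law, with the Skorokhod topology on paths.

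\begin{Assumption}\label{asWeak}
The process $R^0$ is continuous, the filtration of the base market is the usual augmentation of the one it generates, and $R^n\Rightarrow R^0$. There are predictable processes $J^n\ge|\Delta R^n|$ with $\sup_tJ^n_t\to0$ in probability.
\end{Assumption}

This is the setting of \cite{BDG20}, with the bound on the jumps taken to be nondecreasing in time, as it is in the discrete approximations described there.

To compare strategies on different spaces, we follow that paper and use \emph{elementary rules}. These are maps on paths of the form
\[
h(r)=\sum_{i=0}^{m-1}h_i(r)1_{(t_i,t_{i+1}]},\qquad0=t_0<\dots<t_m=T,
\]
where $h_i(r)$ is a bounded continuous function of finitely many values $r_s$ with $s\le t_i$. The processes $h(R^0)$ generate the predictable $\sigma$-field on $(0,T]$, up to evanescent sets. By the monotone class and dominated convergence theorems, every integral $H^0\cdot R^0$ is therefore a limit in $\Sem$ of integrals $h^k(R^0)\cdot R^0$.

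A \emph{deflator} for market $n$ is a positive process $Y$ with $\E[Y_0]\le1$ such that $XY$ is a supermartingale for every $X\in\cX^n$.

\begin{Theorem}\label{thmWeak}
Let Assumption \ref{asWeak} hold. For $n\ge0$, let $X^n=1+H^n\cdot R^n\in\cX^n$, and let $Y^n$ be a deflator. Suppose that
\begin{equation}\label{eqWeakHyp}
(R^n,X^n_T)\Rightarrow(R^0,X^0_T),\qquad(R^n,Y^n_T)\Rightarrow(R^0,Y^0_T),\qquad\E[X^0_TY^0_T]=1.
\end{equation}
Then $(R^n,X^n)\Rightarrow(R^0,X^0)$. Moreover, for all elementary rules $h^k$ such that $h^k(R^0)\cdot R^0\to H^0\cdot R^0$ in $\Sem$,
\begin{equation}\label{eqWeak}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\Big[\big[(H^n-h^k(R^n))\cdot R^n\big]_T>\eps\Big]=0,\qquad\eps>0.
\end{equation}
\end{Theorem}

\begin{Remark}
The theorem applies to the asymptotically optimal portfolios of \cite[Theorem 2.2]{BDG20}, normalized to unit initial wealth, and so answers the question raised there. The first relation in \eqref{eqWeakHyp} is the conclusion of that theorem. The optimal claim $X^0_T$ is maximal, since the utility is strictly increasing. By \cite[Theorem 2.5]{DS97}, a maximal claim has expectation equal to its initial wealth under some equivalent local martingale measure. Let $Y^0$ be the density process of such a measure. It is assumed in \cite{BDG20} that $Y^0_T$ is the limit in law, jointly with the prices, of densities $Y^n_T$ of equivalent local martingale measures. This is the second relation.
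\end{Remark}

\begin{proof}[Proof of Theorem \ref{thmWeak}]
As $X^0_T$ and $Y^0_T$ are measurable functions of $R^0$, all limit points of the laws of $(R^n,X^n_T,Y^n_T)$ coincide. Thus these triples converge jointly.

Choose $\eps_k\downarrow0$ such that $\PP[\sup_t|(h^k(R^0)-H^0)\cdot R^0_t|\ge\eps_k]\to0$, and put
\[
X^{n,k}:=1+2\eps_k+h^k(R^n)\cdot R^n.
\]
Then $p_k:=\PP[\inf_tX^{0,k}_t\le\eps_k]\to0$. For fixed $k$, the continuous mapping theorem gives $X^{n,k}\Rightarrow X^{0,k}$, jointly with the triples above.

We make $X^{n,k}$ nonnegative. Set its integrand to $0$ on $\{\|h^k\|_\infty J^n>\eps_k\}$, and stop the resulting process when it first falls to $\eps_k$ or below. Call the outcome $\bar X^{n,k}$. Its jumps are at most $\eps_k$ in size, so $\bar X^{n,k}\ge0$. By the portmanteau theorem, $\limsup_n\PP[\bar X^{n,k}\ne X^{n,k}]\le p_k$.

The nonnegative supermartingales $S:=X^nY^n$ and $S':=\bar X^{n,k}Y^n$ satisfy $\E[S_0+S_0']\le2+2\eps_k$. For every $m>0$,
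\[
\liminf_n\E[S_T\wedge S_T']\ge\E\Big[m\wedge\Big(Y^0_T\big(X^0_T\wedge(X^{0,k}_T)^+\big)\Big)\Big]-mp_k.
\]
As $k\to\infty$ and then $m\to\infty$, the right-hand side tends to $\E[X^0_TY^0_T]=1$. By \eqref{eqS}, both $\sup_t|S_t-S'_t|$ and $[S-S']_T$ vanish in the iterated sense of \eqref{eqWeak}.

It remains to divide by $Y^n$. Optional stopping gives $\PP[\inf_tY^n_t<a,\ Y^n_T\ge b]\le a/b$. Since $Y^0_T>0$, the sequence $\sup_t(1/Y^n_t)$ is tight. By \eqref{eqS}, $[Y^n]_T$ is tight, and hence so is $[1/Y^n]_T\le\sup_t(1/Y^n_t)^4\,[Y^n]_T$. For any semimartingales $A$ and $B$,
\[
[AB]_T^{1/2}\le\sup_t|A_t|\,[B]_T^{1/2}+\sup_t|B_t|\,[A]_T^{1/2}.
\]
Therefore, the supremum and the bracket of $X^n-\bar X^{n,k}=(S-S')/Y^n$ vanish in the iterated sense, and the same holds for $X^n-X^{n,k}$. The statement about the bracket is \eqref{eqWeak}. The statement about the supremum, combined with $X^{0,k}\to X^0$ and \cite[Theorem 3.2]{Bil99}, gives $(R^n,X^n)\Rightarrow(R^0,X^0)$.
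\end{proof}

\begin{Remark}
For nondegenerate discrete-time approximations, \eqref{eqWeak} yields convergence in law of the holdings themselves. Suppose that $R^n$ moves only at the dates $t=jT/n$, with $\E[\Delta R^n_t(\Delta R^n_t)^\top|\cF_{t-}]\ge cI/n$, and that $d\langle R^0\rangle\ge cI\,dt$, where $c>0$. Extend $H^n_{jT/n}$ to the interval $((j-1)T/n,jT/n]$. Then
\[
(R^n,X^n,H^n)\Rightarrow(R^0,X^0,H^0),
\]
where the last coordinate carries the topology of convergence in Lebesgue measure.

To see this, let $\theta$ be $H^n-h^k(R^n)$, projected onto the unit ball and multiplied by $1_{\{J^n\le1\}}$. The bracket $[\theta\cdot R^n]$ has jumps of size at most $1$. By Lenglart's inequality \cite[I.3.30]{JS03}, its compensator also vanishes in the sense of \eqref{eqWeak}. This compensator dominates $\frac cn\sum_j|\theta_{jT/n}|^2$. As $h^k(R^n)$ has finitely many jumps, $\int_0^T|H^n_t-h^k(R^n)_t|^2\wedge1\,dt$ vanishes in the same sense. Finally, $\int_0^T|H^0_t-h^k(R^0)_t|^2dt\to0$, and \cite[Theorem 3.2]{Bil99} applies again.
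\end{Remark}

\begin{thebibliography}{CCFM17}

\bibitem[BDG20]{BDG20} E.~Bayraktar, Y.~Dolinsky, and J.~Guo. Continuity of utility maximization under weak convergence. \emph{Math. Financ. Econ.}, 14, 2020. arXiv:1811.01420.

\bibitem[Bil99]{Bil99} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, 2nd edition, 1999.

\bibitem[BK10]{BK10} E.~Bayraktar and R.~Kravitz. On the stability of utility maximization problems. arXiv:1010.4322, 2010.

\bibitem[BS18]{BS18} J.~Backhoff Veraguas and F.~Silva. Sensitivity analysis for expected utility maximization in incomplete Brownian market models. \emph{Math. Financ. Econ.}, 12, 2018.

\bibitem[CCFM17]{CCFM17} H.~N. Chau, A.~Cosso, C.~Fontana, and O.~Mostovyi. Optimal investment with intermediate consumption under no unbounded profit with bounded risk. \emph{J. Appl. Probab.}, 54, 2017.

\bibitem[CT15]{CT15} C.~Cuchiero and J.~Teichmann. A convergence result for the Emery topology and a variant of the proof of the fundamental theorem of asset pricing. \emph{Finance Stoch.}, 19, 2015.

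\bibitem[DM82]{DM82} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem[DS97]{DS97} F.~Delbaen and W.~Schachermayer. The Banach space of workable contingent claims in arbitrage theory. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33, 1997.

\bibitem[DS98]{DS98} F.~Delbaen and W.~Schachermayer. The fundamental theorem of asset pricing for unbounded stochastic processes. \emph{Math. Ann.}, 312, 1998.

\bibitem[\'Eme79]{Eme79} M.~\'Emery. Une topologie sur l'espace des semimartingales; \'Equations diff\'erentielles stochastiques lipschitziennes: \'etude de la stabilit\'e. In \emph{S\'eminaire de Probabilit\'es XIII}. Springer, 1979.

\bibitem[JS03]{JS03} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.

\bibitem[Kar10]{Kar10} C.~Kardaras. The continuous behavior of the num\'eraire portfolio under small changes in information structure, probabilistic views and investment constraints. \emph{Stochastic Process. Appl.}, 120, 2010.

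\bibitem[Kar13]{Kar13} C.~Kardaras. On the closure in the Emery topology of semimartingale wealth-process sets. \emph{Ann. Appl. Probab.}, 23, 2013.

\bibitem[KK07]{KK07} I.~Karatzas and C.~Kardaras. The num\'eraire portfolio in semimartingale financial models. \emph{Finance Stoch.}, 11, 2007.

\bibitem[KS99]{KS99} D.~Kramkov and W.~Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. \emph{Ann. Appl. Probab.}, 9, 1999.

\bibitem[KS06]{KSi06} D.~Kramkov and M.~S\^{\i}rbu. On the two-times differentiability of the value functions in the problem of optimal investment in incomplete markets. \emph{Ann. Appl. Probab.}, 16, 2006.

\bibitem[K\v Z11]{KZ11} C.~Kardaras and G.~\v Zitkovi\'c. Stability of the utility maximization problem with random endowment in incomplete markets. \emph{Math. Finance}, 21, 2011.

\bibitem[LM\v Z18]{LMZ18} K.~Larsen, O.~Mostovyi, and G.~\v Zitkovi\'c. An expansion in the model space in the context of utility maximization. \emph{Finance Stoch.}, 22, 2018.

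\bibitem[L\v Z07]{LZ07} K.~Larsen and G.~\v Zitkovi\'c. Stability of utility-maximization in incomplete markets. \emph{Stochastic Process. Appl.}, 117, 2007.

\bibitem[M\'em80]{Mem80} J.~M\'emin. Espaces de semi martingales et changement de probabilit\'e. \emph{Z. Wahrsch. Verw. Gebiete}, 52, 1980.

\bibitem[Mos15]{Mos15} O.~Mostovyi. Necessary and sufficient conditions in the problem of optimal investment with intermediate consumption. \emph{Finance Stoch.}, 19, 2015.

\bibitem[Mos20]{Mos20} O.~Mostovyi. Asymptotic analysis of the expected utility maximization problem with respect to perturbations of the num\'eraire. \emph{Stochastic Process. Appl.}, 130, 2020.

\bibitem[Mos21]{Mos21} O.~Mostovyi. Stability of the indirect utility process. \emph{SIAM J. Financial Math.}, 12, 2021.

\bibitem[MS19]{MS19} O.~Mostovyi and M.~S\^{\i}rbu. Sensitivity analysis of the utility maximisation problem with respect to model perturbations. \emph{Finance Stoch.}, 23, 2019.

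\bibitem[MS24]{MS24} O.~Mostovyi and M.~S\^{\i}rbu. Quadratic expansions in optimal investment with respect to perturbations of the semimartingale model. \emph{Finance Stoch.}, 28, 2024.

\bibitem[MW13]{MW13} M.~Mocha and N.~Westray. The stability of the constrained utility maximization problem: a BSDE approach. \emph{SIAM J. Financial Math.}, 4, 2013.

\bibitem[TS14]{TS14} K.~Takaoka and M.~Schweizer. A note on the condition of no unbounded profit with bounded risk. \emph{Finance Stoch.}, 18, 2014.

\bibitem[Wes16]{Wes16} K.~Weston. Stability of utility maximization in nonequivalent markets. \emph{Finance Stoch.}, 20, 2016.

\end{thebibliography}
\end{document}
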